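\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\cc}{\mathfrak C}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title{On the conjugacy problem in closed subgroups\\ of the R. Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golan-Polak and Sapir found a closed subgroup of Thompson's group $F$ with undecidable conjugacy problem and asked whether such a subgroup can be finitely generated. We prove that it cannot. A single algorithm solves the conjugacy problem in the closure of every finitely generated subgroup of $F$, and for each fixed subgroup it runs in polynomial time. The simultaneous conjugacy problem in these groups is decidable as well. We also solve the conjugacy problem in every subgroup that lies between a finitely generated closed subgroup and its derived subgroup.
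\end{abstract}

\section{Introduction}

R. Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ that have finitely many breakpoints, all dyadic, and whose slopes are powers of $2$ \cite{CFP}. Conjugacy in $F$ itself is well understood. The conjugacy problem was solved by Guba and Sapir \cite{GuSa} (see also \cite{BM}), and the simultaneous conjugacy problem by Kassabov and Matucci \cite{KM}. Less is known about subgroups of $F$. In this paper we study the closed subgroups, which were introduced in \cite{GS}.

\begin{df}
The \emph{closure} $Cl(K)$ of a subgroup $K\le F$ is the group of all $f\in F$ for which $[0,1]$ can be cut into finitely many intervals, on each of which $f$ agrees with an element of $K$. The subgroup $K$ is \emph{closed} if $K=Cl(K)$.
\end{df}

Golan-Polak and Sapir \cite{GPS} proved two theorems about these groups. First, there is a closed subgroup of $F$ with decidable membership problem and undecidable conjugacy problem. Second, the closure of a finitely generated subgroup is finitely generated and undistorted. They asked whether the subgroup in the first theorem can be chosen to be both closed and finitely generated \cite[Problem 7.1]{GPS}. Our main result answers this question in the negative.

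\begin{theorem}\label{main}
There is an algorithm which, given a finite set $X\subseteq F$ and elements $g,h$ of $H=Cl(\la X\ra)$, decides whether $g$ and $h$ are conjugate in $H$. For every fixed $X$ it runs in polynomial time. There is also an algorithm which, given $X$, solves the simultaneous conjugacy problem in $H$.
\end{theorem}

Thus the first theorem of \cite{GPS} has no finitely generated closed version, and polynomial-time conjugacy can be added to the conclusions of the second.

Some special cases follow from earlier work. The group $H$ is a diagram group over a finite rewriting system, read off from its Stallings $2$-core. By \cite[Section 15]{GuSa}, its conjugacy problem is decidable whenever the word problem of that system is. As noted in \cite{GPS}, this applies if the system has a finite completion, but it is not known whether a finite completion always exists \cite[Problem 7.2]{GPS}. The closest recent result is due to Golan \cite{G26}. She proved that if $H$ has finitely many orbits on the dyadic fractions, then $H$ is finitely presented if and only if its core has finitely many classes of directed paths. In that case the reduction of \cite{GuSa} applies. Theorem \ref{main} needs no assumption on completions, orbits or presentations. It is deduced from the following result.

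\begin{theorem}\label{orbits}
There is an algorithm which, given a finite set $X\subseteq F$ and two finite tuples of dyadic fractions, decides whether some element of $Cl(\la X\ra)$ takes the first tuple to the second. For every fixed $X$ it runs in polynomial time.
\end{theorem}

The proof has two parts. We show that for any closed subgroup $H$, the only obstructions to moving a point $y$ to the right while fixing a point $x<y$ come from the fixed points of the subgroup of $H$ supported in $[0,y]$, and from its slopes at these points. We then show that for finitely generated $H$ these data are described by finite automata which can be computed.

The same method handles some subgroups that are not closed.

\begin{theorem}\label{coab}
Let $H$ be a finitely generated closed subgroup of $F$ and let $[H,H]\le K\le H$. Then the conjugacy problem in $K$ is decidable.
\end{theorem}

We do not settle the conjugacy problem for arbitrary finitely generated subgroups of $F$.

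\vskip .2cm
\textbf{Organization:} Section \ref{sec:pre} collects what we need about cores and automata. Section \ref{sec:crit} gives the criterion for moving one point while fixing another. In Section \ref{sec:fix} we make the criterion effective and prove Theorem \ref{orbits}. Theorems \ref{main} and \ref{coab} are proved in Sections \ref{sec:con} and \ref{sec:coab}. Section \ref{sec:exa} contains examples and Section \ref{sec:open} open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{The action on binary sequences}

We compose maps from right to left. For a finite binary word $u$, let $[u]$ be the interval of numbers that have a binary expansion beginning with $u$. Elements of $F$ are given by tree-diagrams, and running times are measured in their size. A tree-diagram of $f$ with $n$ leaves is a list of $n$ \emph{pairs of branches} $u\to v$, where $f$ maps $[u]$ affinely onto $[v]$. All these words have length less than $n$. We call the intervals $[u]$ the \emph{leaves} of $f$.

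The group $F$ acts on $\cc=\{0,1\}^{\mathbb N}$ by $f(u\xi)=v\xi$. We put $\lambda(f,u\xi)=|u|-|v|$, so that $2^{\lambda(f,\omega)}$ is the slope of $f$ at $\omega$. For a point $x$, let $x^+$ be its expansion not ending in $1^\infty$ (if $x<1$), and let $x^-$ be its expansion not ending in $0^\infty$ (if $x>0$). For dyadic $x<1$, let $\cc_x$ be the set of sequences lexicographically smaller than $x^+$.

\begin{df}
For $S\subseteq F$ and an integer $k\ge0$, put
$$\Fix_k(S)=\{\omega\in\cc : f(\omega)=\omega\text{ and }\lambda(f,\omega)\in k\Z\text{ for all }f\in S\}.$$
\end{df}

By the chain rule, $\Fix_k(S)=\Fix_k(\la S\ra)$ and $\Fix_k(fSf\iv)=f(\Fix_k(S))$.

If $H\le F$ and $J$ is an interval, $H_J$ denotes the subgroup of elements of $H$ that are the identity outside $J$. If $f$ fixes a dyadic fraction $t$, its \emph{components} at $t$ are the two maps that agree with $f$ on one side of $t$ and with the identity on the other. A closed subgroup contains the components of its elements.

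\subsection{The core and tilings}\label{sec:core}

Let $X\subseteq F$ be finite and $H=Cl(\la X\ra)$. The \emph{core} of $H$ is a finite directed $2$-complex, computed from $X$ by folding (see \cite{GS} or \cite[Section 2.4]{GPS}). Let $V$ and $E$ be its sets of vertices and edges. An edge $e$ goes from $e_-$ to $e_+$. There is a distinguished edge $\rho$, from a vertex $\iota$ with no incoming edges to a vertex $\tau$ with no outgoing edges. Each cell has a top edge $e$ and a bottom path $e_0e_1$ with the same endpoints, and each edge is the top of at most one cell. The \emph{core semigroup} has generators $E$ and one relation $e=e_0e_1$ for each cell. Words that are equal in it are called \emph{equivalent}.

Label $[0,1]$ by $\rho$. If $[u]$ is labeled by the top $e$ of a cell, label $[u0]$ by $e_0$ and $[u1]$ by $e_1$. We call the labeled intervals \emph{tiles} and their endpoints \emph{nodes}. A tile whose halves are not labeled is \emph{terminal}. By the construction of the core, every edge labels some tile. A dyadic fraction is either a node or an interior point of a terminal tile. Each node $x$ determines a vertex $\nu(x)$, such that a tile $[p,q]$ labeled $e$ has $\nu(p)=e_-$ and $\nu(q)=e_+$. Only $0$ corresponds to $\iota$, and only $1$ to $\tau$.

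If $x<y$ are nodes, then $[x,y]$ has a \emph{tiling}, that is, a finite subdivision into tiles. The label of a tiling is a directed path from $\nu(x)$ to $\nu(y)$. Every tiling is obtained from the coarsest one by repeatedly halving tiles, so all tilings of $[x,y]$ have equivalent labels.

\begin{df}
An \emph{$H$-map} is an increasing homeomorphism between two intervals with endpoints at nodes which takes each tile of some tiling affinely onto a tile with the same label.
\end{df}

Inverses, compositions and concatenations of $H$-maps are $H$-maps, and so are their restrictions to intervals between nodes. They send nodes to nodes and preserve $\nu$. We use the following results of Golan, which are also stated in Section 2.4 and Theorem 5.1 of \cite{GPS}.

\begin{theorem}[{\cite[Theorem 1.1, Propositions 10.1 and 10.2]{G}}]\label{golan}
The elements of $H$ are exactly the $H$-maps from $[0,1]$ to itself. Two directed paths in the core with the same endpoints are equivalent, provided that they start at $\iota$ or end at $\tau$.
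\end{theorem}

Membership in $H$ is decided by trying to label the reduced tree-diagram \cite[Section 2.3]{GPS}. So elements of $H$ that are known to exist can be found by exhaustive search.

\begin{lemma}\label{maps}
The following assertions hold.
\begin{enumerate}
\item[(1)] There is an $H$-map $[x,y]\to[x',y']$ if and only if the tilings of the two intervals have equivalent labels.
\item[(2)] Every $H$-map extends to an element of $H$.
\item[(3)] Given nodes $y,y'$ with $\nu(y)=\nu(y')$, one can find $g\in H$ with $g(y)=y'$. For fixed $H$ this takes polynomial time.
\item[(4)] Every $g\in H$ maps each terminal tile affinely onto a terminal tile. If $g(\omega)=\omega$ and $\lambda(g,\omega)\neq0$, then $[u]$ is a tile for every prefix $u$ of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An \emph{expansion} of a word is obtained by repeatedly replacing the top of a cell by its bottom. Each letter can be replaced in at most one way, so two expansions of a word have a common expansion. Hence two words are equivalent if and only if they have a common expansion. The labels of the refinements of a tiling are exactly the expansions of its label, and (1) follows.

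(2) If $\nu(y)=\nu(y')$, then (1) and Theorem \ref{golan} give $H$-maps $[0,y]\to[0,y']$ and $[y,1]\to[y',1]$. Apply this at both endpoints and concatenate.

(3) We have just seen that $g$ exists. Whenever $[p]\ne[pq]$ are tiles with the same label and $|pq|\le|E|$, fix an element of $H$ that maps $[pq]$ affinely onto $[p]$. If $[u]$ is a tile and $|u|\ge |E|$, then two of the first $|E|+1$ prefixes of $u$ have the same label. So one of the fixed elements takes $[u]$ to a tile $[u']$ with $|u'|<|u|$. Thus at most $|u|$ steps bring an endpoint of $[u]$ into a fixed finite set of nodes. Connecting elements for that set are chosen in advance.

(4) A terminal tile lies in a single tile of any tiling of $[0,1]$, which gives the first claim. If $\omega$ had a prefix $u$ with $[u]$ terminal, then $g([u])$ would be a terminal tile given by a prefix of $\omega$. It would equal $[u]$, so $\lambda(g,\omega)=0$.
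\end{proof}

\subsection{Regular sets}

We call $Z\subseteq\cc$ \emph{regular} if it is the set of sequences that can be read from the initial state of a finite deterministic automaton with a partial transition function. Regular sets are closed in $\cc$. We may delete the states from which no infinite word can be read, and the automaton then reads exactly the prefixes of elements of $Z$. Using the product automaton, one computes intersections of two regular sets and decides inclusion between them in polynomial time. If $W$ is a regular language, then the set of sequences with no prefix in $W$ is regular, and an automaton for it can be computed.

The sets $\cc_x$ and $\Fix_k(f)$, for $f\in F$, are regular, with automata computable in polynomial time. Indeed, let $u\to v$ be a pair of branches of $f$. If $u=v$, then $u\cc\subseteq\Fix_k(f)$. If one of $u,v$ is obtained from the other by appending a nonempty word $s$, then the only fixed point in $u\cc$ is $us^\infty$, and $\lambda(f,us^\infty)=\pm|s|$. Otherwise $u\cc$ contains no fixed point.

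A \emph{prefix rewriting system} is a finite set of rules $p\to q$, where $p$ and $q$ are nonempty words. A rule transforms a word $pz$ into $qz$.

\begin{theorem}[B\"uchi \cite{Bu}; see also \cite{BEM}]\label{buchi}
Given a prefix rewriting system and a regular language $W$, the set of words that can be transformed into a word of $W$ in finitely many steps is regular, and an automaton for it can be computed.
\end{theorem}

\section{Moving one point while fixing another}\label{sec:crit}

The criterion in this section holds for all closed subgroups, finitely generated or not.

\begin{theorem}\label{crit}
Let $H$ be a closed subgroup of $F$, let $0\le x<y<y'$ be dyadic, and let $g\in H$ satisfy $g(y)=y'$. The following are equivalent.
\begin{enumerate}
\item[(1)] There is $h\in H$ with $h(x)=x$ and $h(y)=y'$.
\item[(2)] $\Fix_k(H_{[0,y]})\cap\cc_x\subseteq\Fix_k(g)$ for every $k\ge0$.
\end{enumerate}
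\end{theorem}

\begin{proof}
Put $\Gamma=H_{[0,y]}$. Assume (1). Replacing $h$ by a component at $x$, we may assume that $h$ is the identity on $[0,x]$. The element $h\iv g$ fixes $y$. Let $\gamma\in\Gamma$ be its component supported in $[0,y]$. Then $g=h\gamma$ on $[0,y]$. Every $\omega\in\Fix_k(\Gamma)\cap\cc_x$ lies in $\Fix_k(\gamma)$ and in $\Fix_0(h)$, hence in $\Fix_k(g)$.

Assume (2). Let $\mathcal H=\{h\in H: h(y)=y'\}$. For $h\in\mathcal H$, let $\ell(h)$ be the largest $t$ such that $h$ is the identity on $[0,t]$, and put
$$z=\sup\{\ell(h):h\in\mathcal H\}.$$
Each $\gamma\in\Gamma$ fixes $y$ and $y'$. So conjugation by $\gamma$ permutes $\mathcal H$, and $\ell(\gamma h\gamma\iv)=\gamma(\ell(h))$. Therefore $\Gamma$ fixes $z$.

If $z>x$, then some $h\in\mathcal H$ fixes $x$, and we are done. If $z=x$, then $g$ itself fixes $x$. This is clear for $x=0$, and otherwise it follows from (2), since $x^-\in\Fix_1(\Gamma)\cap\cc_x$.

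It remains to exclude the case $z<x$. In that case $\omega=z^+$ belongs to $\cc_x$ and is fixed by $\Gamma$. The numbers $\lambda(\gamma,\omega)$, $\gamma\in\Gamma$, form a subgroup $k\Z$ of $\Z$, and $\omega\in\Fix_k(\Gamma)$. By (2), $g$ fixes $\omega$ and $\lambda(g,\omega)=\lambda(\gamma,\omega)$ for some $\gamma\in\Gamma$. Then $h=g\gamma\iv$ belongs to $\mathcal H$, fixes $z$, and has slope $1$ to the right of $z$. So $h$ fixes a dyadic fraction $t\in(z,y)$. The component $h'$ of $h$ supported in $[t,1]$ belongs to $\mathcal H$, and $\ell(h')\ge t>z$. This contradicts the definition of $z$.
\end{proof}

\section{The sets $\Fix_k(H_{[0,y]})$ are regular}\label{sec:fix}

From now on $H=Cl(\la X\ra)$ with $X$ finite. The groups $H_{[0,y]}$ need not be finitely generated. However, they are generated by the conjugates of finitely many elements along paths in the core. The construction below is a version, in terms of maps, of the use of left derivations in \cite[Section 9]{GuSa} and \cite[Sections 4 and 5]{GPS}.

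For each vertex $v$, choose a node $b_v$ with $\nu(b_v)=v$. For each edge $e$, choose a tile $I_e=[p_e,q_e]$ labeled $e$, and use Lemma \ref{maps}(3) to choose $\sigma_e,\theta_e\in H$ with
$$\sigma_e(b_{e_-})=p_e,\qquad \theta_e(q_e)=b_{e_+}.$$
Put $f_e=\theta_e\sigma_e$. Then $\theta_e(I_e)=[f_e(b_{e_-}),b_{e_+}]$. For a directed path $w=e_1\cdots e_n$, put $f_w=f_{e_n}\cdots f_{e_1}$, with $f_w=1$ for an empty path. If $w$ goes from $v'$ to $v$, then $f_w(b_{v'})\le b_v$.

To each tiling $T$ of an interval $[0,y]$ we assign an $H$-map $\psi_T\colon[0,y]\to[0,b_{\nu(y)}]$. For $y=0$ the tiling is empty and $\psi_T(0)=0$. Otherwise, let $T$ consist of a tiling $T_1$ of $[0,p]$ followed by a tile $I$ labeled $e$. Let $a_I\colon I\to I_e$ be the increasing affine bijection, and put
$$\psi_T=f_e\psi_{T_1}\ \text{ on }[0,p],\qquad \psi_T=\theta_ea_I\ \text{ on }I.$$
Both formulas send $p$ to $\theta_e(p_e)$.

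Suppose that $e$ is the top of a cell, and let $T'$ be obtained from $T$ by halving the last tile $I$. Then $\psi_{T'}\psi_T\iv$ maps $[0,b_{e_+}]$ onto itself and depends only on $e$. Indeed, on $[0,f_e(b_{e_-})]$ it equals $f_{e_1}f_{e_0}f_e\iv$. On $\theta_e(I_e)$ it is obtained by applying $\theta_e\iv$, mapping the two halves of $I_e$ affinely onto $I_{e_0}$ and $I_{e_1}$, and then applying $f_{e_1}\theta_{e_0}$ and $\theta_{e_1}$, respectively. Extend this map by the identity, and denote the result by $c_e\in H_{[0,b_{e_+}]}$. The finitely many elements $f_e$ and $c_e$ can be computed from $X$.

\begin{lemma}\label{gen}
The group $H_{[0,b_v]}$ is generated by the elements $f_wc_ef_w\iv$, where $e$ is the top of a cell and $w$ is a directed path, possibly empty, from $e_+$ to $v$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the group generated by these elements. Since $f_w(b_{e_+})\le b_v$, we have $\Gamma_0\le H_{[0,b_v]}$. We identify $H$-maps of $[0,b_v]$ onto itself with elements of $H_{[0,b_v]}$.

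Let $T$ be a tiling of $[0,b_v]$, and let $T'$ be obtained by halving a tile $[p,q]$ labeled $e$. Let $S$ and $S'$ be the parts of $T$ and $T'$ in $[0,q]$, and let $w$ be the label of the rest of $T$. On $[0,q]$ we have $\psi_T=f_w\psi_S$ and $\psi_{T'}=f_w\psi_{S'}$. On $[q,b_v]$ the maps $\psi_T$ and $\psi_{T'}$ coincide. Hence $\psi_{T'}\psi_T\iv=f_wc_ef_w\iv$. If $\psi_0$ is the map assigned to the coarsest tiling of $[0,b_v]$, it follows that $\psi_T\psi_0\iv\in\Gamma_0$ for every tiling $T$.

Now let $\gamma\in H_{[0,b_v]}$. It maps the tiles of some tiling $T$ of $[0,b_v]$ affinely onto the tiles of a tiling $U$ with the same label. The inductive definition gives $\psi_U\gamma=\psi_T$. Therefore
$$\psi_0\gamma\psi_0\iv=(\psi_U\psi_0\iv)\iv(\psi_T\psi_0\iv)\in\Gamma_0.$$
Since $\psi_0\in H_{[0,b_v]}$, the left-hand side runs through all of $H_{[0,b_v]}$.
\end{proof}

The next lemma uses the fact that tree-diagrams act on binary words like the moves of a pushdown automaton, as in \cite{LS,BDPR}.

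\begin{lemma}\label{push}
Let a regular set $Z_{v'}\subseteq \cc$ be given for every vertex $v'$. For each vertex $v$, the set
$$Y_v=\{\omega : f_w\iv(\omega)\in Z_{v'}\text{ for all }v'\text{ and all directed paths }w\text{ from }v'\text{ to }v\}$$
is regular, and an automaton for it can be computed.
\end{lemma}

\begin{proof}
Consider words of the form $vu$, with $v\in V$ and $u$ a binary word. For each edge $e$ and each pair of branches $u\to u'$ of $f_e\iv$, introduce the prefix rule $e_+u\to e_-u'$. Let $W$ be the regular language of words $v'u'$ with $u'\cc\cap Z_{v'}=\emptyset$. We claim that $\omega\notin Y_v$ if and only if $\omega$ has a prefix $u$ such that $vu$ can be transformed into a word of $W$.

A derivation from $vu$ to $v'u'\in W$ traces a path $w$ from $v'$ to $v$ backwards, and $f_w\iv(u\cc)=u'\cc$ misses $Z_{v'}$. Conversely, suppose that $f_w\iv(\omega)\notin Z_{v'}$ for such a path $w$. If $u$ is a long enough prefix of $\omega$, the factors of $f_w\iv$ can be applied to $vu$ one after another as prefix rules. Since $Z_{v'}$ is closed, the resulting word lies in $W$ when $u$ is long enough. This proves the claim, and the lemma follows from Theorem \ref{buchi}.
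\end{proof}

Let $M\ge1$ be an upper bound for all the numbers $|\lambda(c_e,\omega)|$.

\begin{cy}\label{reg}
For every $v$ and $k$, the set $\Fix_k(H_{[0,b_v]})$ is regular, and an automaton for it can be computed. For $k>M$ it equals $\Fix_0(H_{[0,b_v]})$.
\end{cy}

\begin{proof}
Let $Z_{v'}$ be the intersection of the sets $\Fix_k(c_e)$ with $e_+=v'$. By Lemma \ref{gen}, $\Fix_k(H_{[0,b_v]})=Y_v$, so Lemma \ref{push} applies. At a fixed point $\omega$ of $H_{[0,b_v]}$, each generator has $|\lambda|\le M$. If all these values are divisible by some $k>M$, they are all zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
First consider pairs of nodes $x<y$ and $x'<y'$. They can lie in the same orbit only if $\nu(x)=\nu(x')$ and $\nu(y)=\nu(y')$. By Lemma \ref{maps}(3), we may move the second pair so that $x'=x$. If now $y=y'$, the answer is yes. Otherwise we may assume that $y<y'$. Moving all three points by one element of $H$, we may also assume that $y=b_v$ for some $v$.

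Find $g\in H$ with $g(y)=y'$. By Theorem \ref{crit}, we have to test whether
$$\Fix_k(H_{[0,b_v]})\cap\cc_x\subseteq\Fix_k(g)$$
for all $k$. By Corollary \ref{reg}, the inclusions for $k>M$ follow from the one for $k=0$, and the remaining ones are inclusions of regular sets with computable automata. For fixed $X$, the automata for $\Fix_k(H_{[0,b_v]})$ are fixed, and all other steps take polynomial time.

Next consider two tuples of nodes. Add $0$ and $1$ to both. They lie in the same orbit if and only if they are ordered in the same way and each pair of consecutive points is in the same orbit as the corresponding pair. Indeed, the resulting $H$-maps can be concatenated.

Finally, let $t$ be an entry that lies in the interior of a terminal tile $I$. By Lemma \ref{maps}(4), the corresponding entry $t'$ must lie in the interior of a terminal tile $I'$, in the same relative position. If it does, an element of $H$ takes $t$ to $t'$ if and only if it takes the endpoints of $I$ to those of $I'$. So we replace $t$ and $t'$ by these endpoints.
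\end{proof}

\begin{cy}\label{word}
The core semigroup of a finitely generated subgroup of $F$ has word problem decidable in polynomial time.
\end{cy}

\begin{proof}
Cut a word into maximal subwords that are directed paths. The relations preserve this decomposition and the endpoints of its parts, so it suffices to compare two nonempty paths with the same endpoints. If $w$ goes from $v'$ to $v$, then by induction on $|w|$ the tilings of $[f_w(b_{v'}),b_v]$ have labels equivalent to $w$. Now apply Lemma \ref{maps}(1),(2) and Theorem \ref{orbits}.
\end{proof}

\section{The conjugacy problem}\label{sec:con}

Decidability of conjugacy in $H$ already follows from Corollary \ref{word} and \cite[Section 15]{GuSa}. We give a direct argument, which also bounds the running time. In the next lemma, Step 3 is the stair algorithm of Kassabov and Matucci \cite{KM}, and the functions in Step 2 are those behind the Mather invariant \cite{M}.

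\begin{lemma}\label{stair}
Let $g,h\in H$, and let $J=[x,y]$ and $J'=[x',y']$ have endpoints at nodes. Suppose that the dyadic fixed points of $g$ in $J$ are exactly $x,y$, and those of $h$ in $J'$ are exactly $x',y'$. Let $0\le j_0<|\lambda(g,x^+)|$. There is at most one $H$-map $c\colon J\to J'$ that has slope $2^{j_0}$ at $x$ and satisfies $cg=hc$. One can decide whether it exists, and find it if it does. For fixed $H$ this takes polynomial time.
\end{lemma}

\begin{proof}
Let $g$ and $h$ have at most $n$ leaves, and put $\varepsilon=2^{-2n}$. A leaf of $g$ that meets the interior of $J$ contains at most one fixed point. So the fixed points of $g$ in $J$ are $x=\alpha_0<\dots<\alpha_m=y$, with $m<n$. Let $2^{s_i}$ be the slope of $g|_J$ at $\alpha_i$. Then $0<|s_i|<n$. We may assume that $h$ has fixed points $\alpha'_0<\dots<\alpha'_m$ in $J'$ with the same slopes, since otherwise $c$ does not exist. If $c$ exists, then $c(\alpha_i)=\alpha_i'$, and $c$ has a single slope $2^{j_i}$ at $\alpha_i$, because the interior fixed points are not dyadic.

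In Steps 1--3, let $\alpha<\beta$ be consecutive fixed points of $g$ in $J$, and let $\alpha'<\beta'$ be the corresponding fixed points of $h$. Write $s,j$ for the exponents at $\alpha$ and $s',j'$ for those at $\beta$. Replacing $g,h$ by their inverses if necessary, we assume that $s>0>s'$.

\smallskip
\textbf{Step 1.} The points $\alpha_i$ and the endpoints of the leaves are fractions with denominators less than $2^n$. So each of the intervals $[\alpha,\alpha+\varepsilon]$ and $[\beta-\varepsilon,\beta]$ lies in a leaf of $g$, and these two leaves are different. We claim that
\begin{equation}\label{cross}
g^{6n}(\alpha+\varepsilon)\ge\beta-\varepsilon.
\end{equation}
In the first leaf, $g$ at least doubles the distance from $\alpha$, so the orbit of $\alpha+\varepsilon$ exits this leaf within $2n$ steps. A leaf contained in $(\alpha,\beta)$ has no fixed point, so it neither contains its image nor is contained in it. Both are standard dyadic intervals, so their interiors are disjoint, and the leaf contains at most two points of the orbit. In the last leaf, $g$ at least halves the distance to $\beta$, so $2n$ more steps suffice. This proves (\ref{cross}). The same statements hold for $h$.

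\smallskip
\textbf{Step 2.} We bound the slopes of $c$. Define functions $A,B$ on $(\alpha,\beta)$ by
$$A(t)=\frac{\log_2(t-\alpha)}{s}\ \text{ for }t\le\alpha+\varepsilon,\qquad B(t)=\frac{\log_2(\beta-t)}{s'}\ \text{ for }t\ge\beta-\varepsilon,$$
together with $A(g(t))=A(t)+1$ and $B(g(t))=B(t)+1$. Every orbit contains a point $t$ with $2^{-s}\varepsilon<t-\alpha\le\varepsilon$, and there $|A(t)|\le2n+1$. Let $N\ge0$ be least with $g^N(t)\ge\beta-\varepsilon$. Then $N\le 6n+1$ by (\ref{cross}). Since the slopes of $g$ exceed $2^{-n}$, we have $\beta-g^N(t)\ge2^{-n}\varepsilon$, so $|B(g^N(t))|\le3n$. The function $A-B$ is constant on orbits, hence $|A-B|\le13n$.

Define $A',B'$ for $h$ in the same way. If $c$ exists, then $A'(c(t))=A(t)+j/s$ near $\alpha$, and therefore on all of $(\alpha,\beta)$. Likewise $B'(c(t))=B(t)+j'/s'$. Thus $|j/s-j'/s'|\le26n$. Adding these inequalities along $J$ gives $|j_i/s_i|\le1+26n^2$, so
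\begin{equation}\label{bound}
|j_i|\le27n^3\quad\text{for all }i.
\end{equation}

\smallskip
\textbf{Step 3.} We recover $c|_{[\alpha,\beta]}$ from $j$. Let $a$ be the affine map of slope $2^j$ with $a(\alpha)=\alpha'$, and put $t=\alpha+2^{-|j|}\varepsilon$. The map $g$ is affine on $[\alpha,t]$, and $h$ is affine on $[\alpha',a(t)]$. Since $c=a$ near $\alpha$ and $c=h^Ncg^{-N}$ for all $N$, we get $c=a$ on $[\alpha,t]$.

Take $N=2|j|+6n$. Then $c=h^Nag^{-N}$ on $[\alpha,g^N(t)]$. By (\ref{cross}), $g^N(t)\ge\beta-\varepsilon$ and $h^N(a(t))\ge\beta'-\varepsilon$. The argument just used at $\alpha$ now shows that $c$ is affine on $[g^N(t),\beta]$. So $c|_{[\alpha,\beta]}$ and $j'$ are determined by $j$.

Starting with $j_0$, apply these formulas to the intervals $[\alpha_{i-1},\alpha_i]$ in turn. Reject if some $j_i$ is not an integer satisfying (\ref{bound}). Otherwise we obtain a unique candidate $c$. The computation composes polynomially many piecewise-linear maps, and all breakpoints and values are fractions of polynomial length. So it takes polynomial time, as does checking that $cg=hc$.

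\smallskip
\textbf{Step 4.} Suppose that the candidate satisfies $cg=hc$. It is an $H$-map if and only if, for each $i$, it takes some tile in $J$ containing $\alpha_i$ affinely onto a tile with the same label. Necessity is clear. Conversely, finitely many images of these tiles under powers of $g$ cover $J$, and $c=h^Ncg^{-N}$ is an $H$-map on each of them.

Let $\omega,\omega'$ be the expansions of $\alpha_i,\alpha_i'$, taken from inside $J,J'$. By Lemma \ref{maps}(4), all their prefixes define tiles. The condition at $\alpha_i$ says that for some $p$, deleting the first $p$ digits of $\omega$ and the first $p-j_i$ digits of $\omega'$ leaves equal sequences, and the deleted prefixes have equal labels. If this holds for $p$, it holds for all larger values. Both sequences have preperiod less than $n$ and period $|s_i|<n$. For $p\ge n+|j_i|$, the two tails and the two labels take at most $n|E|^2$ values jointly, and each value determines the next. So it suffices to test $p=n+|j_i|+n|E|^2$.
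\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The fixed set of $g\in H$ in $[0,1]$ is a finite union of points and of intervals with dyadic endpoints. Cut $[0,1]$ at the dyadic boundary points of this set, and call the resulting intervals the \emph{pieces} of $g$. Their endpoints are nodes, by Lemma \ref{maps}(4). On each piece, either $g$ is the identity (the piece is \emph{trivial}), or $g$ has no dyadic fixed point other than the endpoints.

A conjugator maps pieces to pieces in order, and $H$-maps can be concatenated. So $g$ and $h$ are conjugate in $H$ if and only if they have the same number of pieces and, for each pair $J,J'$ of corresponding pieces, there is an $H$-map $c\colon J\to J'$ with $cg=hc$.

If exactly one of $J,J'$ is trivial, there is no such map. If both are trivial, any $H$-map will do, and we use Theorem \ref{orbits} and Lemma \ref{maps}(2). If neither is trivial, let $x$ be the left endpoint of $J$. Replacing $c$ by $cg^r$ for a suitable $r$, we may assume that its slope at $x$ is $2^{j_0}$ with $0\le j_0<|\lambda(g,x^+)|$. We apply Lemma \ref{stair} to each such $j_0$. For fixed $X$, all of this takes polynomial time.

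Now let $(g_1,\dots,g_r)$ and $(h_1,\dots,h_r)$ be tuples in $H$. Define the pieces of a tuple in the same way, using its common fixed set. As before, it suffices to treat corresponding nontrivial pieces $J=[x,y]$ and $J'$. The $g_l$ have no common dyadic fixed point inside $J$, and we may assume that $\lambda(g_1,x^+)\ne0$.

Suppose that $f\ne1$ in $F_J$ commutes with all $g_l|_J$. The dyadic boundary points of its fixed set form a finite set that is invariant under the $g_l$, so they are fixed by the $g_l$. Hence $f$ has no dyadic fixed point inside $J$. The same reasoning applies to any nontrivial element of $F_J$ commuting with $f$. Therefore $\lambda(\cdot,x^+)$ is injective on the centralizer of $f$ in $F_J$, and the $g_l|_J$ commute with each other.

There are thus two cases. If the $g_l|_J$ commute, we may take $f=g_1|_J$, so $J$ is a nontrivial piece of $g_1$. We reject unless $J'$ is a nontrivial piece of $h_1$. A simultaneous conjugator can be multiplied by powers of $g_1$, so it suffices to test the finitely many maps that Lemma \ref{stair} provides for $g_1$ and $h_1$.

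If the $g_l|_J$ do not commute, their common centralizer in $F_J$ is trivial. So there is at most one simultaneous conjugator $J\to J'$ that is piecewise linear with dyadic breakpoints and slopes powers of $2$. Identify $J$ and $J'$ with $[0,1]$ by maps of this kind. The simultaneous conjugacy problem in $F$ is decidable \cite[Theorem 1.1]{KM}, so we can decide whether this conjugator exists and, if it does, find it. It is an $H$-map if and only if it preserves $\nu$ at the endpoints and its extension by $H$-maps on both sides belongs to $H$. This can be checked.
\end{proof}

\section{Subgroups containing $[H,H]$}\label{sec:coab}

Let $[H,H]\le K\le H$, and let $\varphi\colon H\to Q=H/K$ be the quotient map. The group $H$ is finitely generated \cite[Theorem 1.4]{GPS}. So $Q$ is a finitely generated abelian group and $\varphi$ is computable.

\begin{lemma}\label{image}
Given nodes $x<y$, one can compute generators of $\varphi(H_{[x,y]})$.
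\end{lemma}

\begin{proof}
After a conjugation we may assume that $y=b_v$. Put $\Gamma=H_{[0,y]}$, and let $z$ be the largest fixed point of $\Gamma$ in $[0,x]$. If $x>0$, then $z$ is given by the lexicographically largest element of the regular set $\Fix_1(\Gamma)\cap\cc_x$. So $z$ is rational and can be computed. Let $S$ be the stabilizer of $z$ in $H$, and let $\mu=\lambda(\cdot,z^+)\colon S\to\Z$. Put $S_0=S$ if $z$ is dyadic, and $S_0=\ker\mu$ otherwise.

For $\gamma\in S_0$, let $\gamma^+$ be the map equal to the identity on $[0,z]$ and to $\gamma$ on $[z,1]$. It is a component of $\gamma$ at $z$ or at a nearby dyadic fraction, so $\gamma^+\in H$. The homomorphism $\gamma\mapsto\varphi(\gamma^+)$ on $S_0$ is invariant under conjugation by $S$. Since $S/S_0$ is trivial or infinite cyclic, it extends to a homomorphism $\chi\colon S\to Q$.

If $z=x$, then $\varphi(H_{[x,y]})=\chi(\Gamma)$. If $z<x$, then $\varphi(H_{[x,y]})=\chi(\Gamma\cap\ker\mu)$. Indeed, for $\gamma\in\Gamma\cap\ker\mu$, the map $\gamma^+$ is the identity on $[0,t]$ for some $t>z$. As $\Gamma$ has no fixed point in $(z,x]$, some element of $\Gamma$ takes $t$ beyond $x$, and this element conjugates $\gamma^+$ into $H_{[x,y]}$. The opposite inclusion is clear.

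Assign to each generator $f_wc_ef_w\iv$ of Lemma \ref{gen} its \emph{type} $(e,u)$, where $[u]$ is the leaf of $c_e$ with $f_w\iv(z^+)\in u\cc$. The value of $(\chi,\mu)$ on a generator depends only on its type. If $c_e$ is the identity on $[u]$, then $\mu$ vanishes, and $\chi$ equals the value of $\varphi$ on the component of $c_e$ to the right of $[u]$. Otherwise $f_w\iv(z)$ is the unique fixed point of $c_e$ in $[u]$, so any two generators of this type are conjugate in $S$.

We can decide whether the type $(e,u)$ occurs. Apply Lemma \ref{push} with $Z_{e_+}=\cc\setminus u\cc$ and all other sets equal to $\cc$, and test whether the eventually periodic sequence $z^+$ lies outside $Y_v$. Find one generator of each type that occurs, say $\gamma_1,\dots,\gamma_r$. Their images generate $(\chi,\mu)(\Gamma)$. If $z=x$, output the elements $\varphi(\gamma_i^+)$. If $z<x$, take a basis of the group of integer vectors $(n_i)$ with $\sum n_i\mu(\gamma_i)=0$, and output $\varphi((\gamma_1^{n_1}\cdots\gamma_r^{n_r})^+)$ for the vectors of this basis.
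\end{proof}

\begin{proof}[Proof of Theorem \ref{coab}]
Let $g,h\in K$. By Theorem \ref{main}, we can decide whether they are conjugate in $H$ and, if so, find a conjugator $c$. They are conjugate in $K$ if and only if $\varphi(c)\in\varphi(C)$, where $C$ is the centralizer of $g$ in $H$.

Since $H$ is closed, $C$ is the direct product of the groups $C\cap H_J$ over the pieces $J$ of $g$. For a trivial piece this factor is $H_J$, and Lemma \ref{image} applies. For a nontrivial piece it is generated by $g|_J$ and the finitely many maps given by Lemma \ref{stair} with $h=g$. So we can compute generators of $\varphi(C)$ and decide membership in this subgroup of $Q$.
\end{proof}

\section{Examples}\label{sec:exa}

\paragraph{Groups with infinitely many orbits on pairs.}
Suppose that $H$ has finitely many orbits on the dyadic fractions and that its image in $F/[F,F]\cong\Z^2$ has rank one. Golan \cite{G26} showed that $H$ is then not of type $FP_2$, and that its core has infinitely many classes of paths. Theorem \ref{main} covers these groups. It also covers the closed copies of $\Z\wr\Z$ and of the Brin--Navas group discussed in \cite[Section 6]{GPS}.

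\paragraph{Maximal subgroups.}
Maximal subgroups of $F$ of infinite index are closed \cite{G22}, so the finitely generated ones have conjugacy problem solvable in polynomial time. Subgroups of finite index contain $[F,F]$, and Theorem \ref{coab} applies to them. Hence every finitely generated maximal subgroup of $F$ has decidable conjugacy problem.

\paragraph{The subgroups of Golan-Polak and Sapir.}
The construction in \cite[Section 3]{GPS} starts from a finitely presented group with undecidable word problem. It is remarked in \cite[Section 7]{GPS} that the resulting subgroup of $F$ is not finitely generated when that group is torsion-free. By Theorem \ref{main}, it is never finitely generated.

\section{Open Problems}\label{sec:open}

The proofs of Theorem \ref{crit} and Lemma \ref{gen} both cut elements at fixed points. In a subgroup that is not closed, the resulting components may lie outside the subgroup. So the following question is not answered here.

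\begin{prob}
Does every finitely generated subgroup of $F$ have decidable conjugacy problem?
\end{prob}

Our polynomial bound treats the elements $f_e$ and $c_e$, and the automata of Corollary \ref{reg}, as constants. We have not estimated their size in terms of $X$.

\begin{prob}
Is the conjugacy problem in $Cl(\la X\ra)$ solvable in polynomial time when $X$ is part of the input?
\end{prob}

Finally, Corollary \ref{word} solves the word problem in the core semigroup without producing a complete rewriting system. The question of finite completions \cite[Problem 7.2]{GPS} is therefore not settled by our results.

\end{document}
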